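# Zamolodchikov's formula for fishnet diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1980 A. B. Zamolodchikov predicted the rate of growth of large conformal fishnet Feynman diagrams by means of an analyticity hypothesis. We prove his formula in any dimension and for any anisotropy. The proof rests on the factorized matrix element of the shift operator in the representation of separated variables.

## 1. Introduction

A. B. Zamolodchikov [1] observed that a conformal Feynman diagram having the shape of a regular lattice is the partition function of an integrable model. Using the inversion method [2, 3], he found that a large square diagram with propagators $1/x^2$ in four dimensions grows by the factor
$$
\kappa=\frac{\pi\,\Gamma(1/4)^4}{32}=\pi^2\cdot 1.7187\ldots \tag{1}
$$
per vertex. This number later reappeared as the critical coupling of the fishnet conformal field theory [4, 5, 6, 9]. The inversion method assumes analytic properties of the limiting free energy. Subsequent calculations use the same assumption [7, 8] or conjectural Bethe ansatz equations [9, 10]. Boundary conditions also matter: the exactly known Basso–Dixon diagrams grow at a different rate, which depends on their aspect ratio [11]. As far as we know, Zamolodchikov's formula has not been proved in any dimension.

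Here we prove it in all dimensions. For the square lattice we treat free and periodic boundary conditions, as well as the norm of the graph-building operator. For the triangular and honeycomb lattices we treat free boundary conditions only.

The upper bound follows from complex interpolation. For the lower bound we use an idea of Derkachov, Manashov and Valinevich [12]. They evaluated the matrix element of the shift operator between Separation of Variables (SoV) eigenfunctions of the $SL(2,\mathbb C)$ magnet as a product of gamma functions, and deduced a complex Gustafson integral. We use the $d$-dimensional version of this product to estimate the norm of a triangular piece of the fishnet from below. The two bounds agree to first order at extreme anisotropy, and the maximum principle then forces them to agree everywhere. Completeness of the eigenfunctions is not needed.

Sect. 2 describes the model, states the result and introduces the SoV functions. The matrix elements are calculated in sect. 3. Sect. 4 contains three estimates, and the proof is completed in sect. 5. The integration rules and the operator inequalities we use are collected in two Appendices.

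## 2. Fishnet lattice

Let $d\ge1$ be the dimension. We write
$$
D=\frac d2,\qquad [x]=|x|^2,\qquad A(u)=\frac{\Gamma(D-u)}{\Gamma(u)},\qquad \gamma(u)=\pi^{-D}A(u).
$$
An edge with index $\alpha$ stands for the propagator $[x-y]^{-\alpha}$. The function which describes the free energy is
$$
g(\alpha)=\alpha\log\pi+h(\alpha),\qquad
h(\alpha)=\int_0^\infty\frac{d\tau}{\tau}\left(\frac{2\sinh\alpha\tau}{(1-e^{-\tau})(1+e^{D\tau})}-\alpha e^{-\tau}\right). \tag{2}
$$
It is odd and holomorphic for $|\mathrm{Re}\,\alpha|<D$. Malmsten's formula (B.4) gives
$$
e^{g(\alpha)}=\pi^{2\alpha-D}A(\alpha)\,e^{g(D-\alpha)} . \tag{3}
$$

### 2.1. Partition functions and transfer matrix

Let $\mathbb S$ be the $d$-dimensional sphere of diameter one, with the chordal distance. In stereographic coordinates the squared distance is $[x-y]\,\Omega(x)\Omega(y)$ and the measure is $\Omega^{d}dx$, where $\Omega(x)=1/(1+[x])$. Thus a diagram on $\mathbb S$ equals the same diagram on $\mathbb R^d$ with a factor $\Omega^{2D-w}$ at each vertex, $w$ being the sum of the indices at that vertex.

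Consider the vertices $(i,t)$, $1\le i\le J$, $1\le t\le M$. We join $(i,t)$ to $(i,t+1)$, $(i+1,t)$ and $(i-1,t+1)$, whenever these exist, by edges with indices $\alpha_1,\alpha_2,\alpha_3$, where
$$
\alpha_1+\alpha_2+\alpha_3=D .
$$
Let $Z_{M,J}$ be the integral of the product of the propagators over $\mathbb S^{MJ}$. This is the triangular fishnet with free boundary. The square fishnet is the case
$$
(\alpha_1,\alpha_2,\alpha_3)=(D-s,\,s,\,0),\qquad 0<s<D .
$$

The square fishnet on the $M\times J$ torus is conformally invariant. If three vertices $x_a,x_b,x_c$ are fixed, the integral over the others equals
$$
\mathcal P_{M,J}\,\big([x_a-x_b][x_b-x_c][x_c-x_a]\big)^{-D}.
$$
The number $\mathcal P_{M,J}$ does not depend on the chosen vertices (Appendix A). For $d=4$, $s=1$ it is the usual $\phi^4$ period of the graph [19].

The row-to-row transfer matrix, or graph-building operator, acts on $L_2(\mathbb S^J)\simeq L_2(\mathbb R^{dJ})$. Its kernel is
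$$
H_J(x,y)=\prod_{i\in\mathbb Z/J}[x_i-x_{i+1}]^{-s/2}\,[x_i-y_i]^{s-D}\,[y_i-y_{i+1}]^{-s/2}.
$$

**Theorem.** *For $\alpha_1,\alpha_2>0$, $\alpha_3\ge0$ with sum $D$,*
$$
\lim_{M,J\to\infty}\frac{\log Z_{M,J}}{MJ}=g(\alpha_1)+g(\alpha_2)+g(\alpha_3). \tag{4}
$$
*For the square lattice with $0<s<D$,*
$$
\lim_{M,J\to\infty}\frac{\log \mathcal P_{M,J}}{MJ}=\lim_{J\to\infty}\frac{\log\|H_J\|}{J}=g(s)+g(D-s). \tag{5}
$$
*No relation between $M$ and $J$ is required.*

For $d=4$ one finds
$$
h(1)=\int_0^\infty\frac{d\tau}\tau\,\frac{1-e^{-\tau}}{1+e^{2\tau}}=\log\Big(\frac32\cdot\frac45\cdot\frac76\cdot\frac89\cdots\Big)=\log\frac{\sqrt\pi\,\Gamma(5/4)}{\Gamma(3/4)},
$$
so that $e^{2g(1)}$ is the number (1).

On $\mathbb S$ a propagator with nonnegative index is at least one, so deleting edges decreases a diagram. Hence $Z_{M,J}$ is supermultiplicative in $M$ and in $J$. By Fekete's lemma the limit in (4) exists. We denote it by $F$, and
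$$
Z_{M,J}\le e^{MJF}. \tag{6}
$$
We show in sect. 4.1 that $F$ is finite. By Hölder's inequality $\log Z_{M,J}$ and $F$ are convex functions of the indices.

### 2.2. SoV representation

We now work in $\mathbb R^d$. Put $x_0=0$ and $[p_i]=-\Delta_i/4$, and define
$$
S_{2i-1}(u)=[x_i-x_{i-1}]^{-u},\qquad S_{2i}(u)=[p_i]^{-u},\qquad U_m(u)=S_1(u)S_2(u)\cdots S_m(u).
$$
For $0<\mathrm{Re}\,u<D$ the operator $[p]^{-u}$ has the kernel $\gamma(u)[x-y]^{u-D}$. The operators $S_j$ and $S_k$ commute if $|j-k|>1$. The star–triangle relation (A.2) takes the form [17]
$$
S_j(a)S_{j\pm1}(a+b)S_j(b)=S_{j\pm1}(b)S_j(a+b)S_{j\pm1}(a). \tag{7}
$$
It implies the exchange relation
$$
U_m(v)\,U_{m-1}(u)\,S_m(u-v)=U_m(u)\,U_{m-1}(v),\qquad 0<\mathrm{Re}\,v<\mathrm{Re}\,u<D. \tag{8}
$$
Indeed, (8) is trivial for $m=1$. For $m>1$, relation (7) turns its left side into $U_{m-1}(v)U_{m-2}(u)S_{m-1}(u-v)S_m(u)S_{m-1}(v)$, and induction applies.

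The layer operator $\Lambda_n(u)$ maps functions of $n-1$ points to functions of $n$ points, and the operator $Q_n(u)$ acts on functions of $n$ points. With $y_0=0$, their kernels are
$$
\Lambda_n(u)(x,y)=\prod_{i=1}^n[x_i-y_{i-1}]^{-u}\prod_{i=1}^{n-1}[x_i-y_i]^{u-D},\qquad
Q_n(u)(x,y)=\prod_{i=1}^n[x_i-y_{i-1}]^{-u}[x_i-y_i]^{u-D}.
$$
Equivalently, $Q_n(u)=\gamma(u)^{-n}U_{2n}(u)$, and $\Lambda_n(u)=\gamma(u)^{1-n}U_{2n-1}(u)$ on functions independent of $x_n$. The SoV functions are
$$
\Psi_{\boldsymbol u}(x_1,\dots,x_N)=\Lambda_N(u_N)\cdots\Lambda_1(u_1)\,1,\qquad D/2<\mathrm{Re}\,u_k<D. \tag{9}
$$
These are the scalar eigenfunctions of [13, 14] for $d=2$ and of [10, 15] for general $d$, with the parameters moved off the line $\mathrm{Re}\,u=D/2$. They are $O(d)$ invariant and homogeneous of degree $-2\sum u_k$.

If $\psi$ is independent of $x_n$, the chain relation (A.1) gives
$$
S_{2n}(v)S_{2n-1}(u)\psi=\gamma(v)\,q(u,D-v)\,S_{2n-1}(u-v)\psi,\qquad q(u,v)=\pi^DA(u)A(v)A(2D-u-v).
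$$
Together with (8) this yields $Q_n(v)\Lambda_n(u)=q(u,D-v)\Lambda_n(u)Q_{n-1}(v)$. Therefore
$$
Q_N(v)\Psi_{\boldsymbol u}=\prod_{k=1}^Nq(u_k,D-v)\;\Psi_{\boldsymbol u},\qquad 0<\mathrm{Re}\,v<\min_k\mathrm{Re}\,u_k. \tag{10}
$$

The following remark justifies all changes of the order of integration here and in sect. 3. For real parameters the integrands are positive, so the identities hold by Tonelli's theorem. In particular, (11) below shows that (9) is finite almost everywhere. For complex parameters the modulus of an integrand is, up to a constant, the integrand at the real parts. Hence the same integrals converge absolutely.

## 3. Matrix elements and integral identities

Let $\boldsymbol u,\boldsymbol v$ be as in (9), and put $\sigma_n=\sum_{k\le n}(u_k+v_k-D)$. The matrix element of the shift by $z\neq0$ is
$$
\int dx_1\cdots dx_N\,\Psi_{\boldsymbol u}(x)\,\Psi_{\boldsymbol v}(x-z)=[z]^{-\sigma_N}\prod_{k,j=1}^Nq(u_k,v_j), \tag{11}
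$$
where $x-z=(x_1-z,\dots,x_N-z)$. For $d=2$ this is the formula of [12], and we follow its derivation.

Write $u=u_N$, $v=v_N$. Denote by $y_i$ and $y_i'$ the integration points of the last layer operators, with $y_0=0$, $y_0'=z$. First, integration over $x_N$ gives $q(u,v)[y_{N-1}-y'_{N-1}]^{D-u-v}$. Second, for $i=N-1,\dots,1$ we apply the cross relation (A.3) at the vertex $x_i$, with the points $(y_{i-1},y'_{i-1},y_i,y_i')$ and the indices $(u,v,D-u,D-v)$. Its coefficient is one, and it moves the extra propagator from $y_i-y_i'$ to $y_{i-1}-y'_{i-1}$. The integral becomes
$$
q(u,v)\,[z]^{D-u-v}\int dw\,\big(Q_{N-1}(D-v)\Psi_{\boldsymbol u'}\big)(w)\,\big(Q_{N-1}(D-u)\Psi_{\boldsymbol v'}\big)(w-z),
$$
where $\boldsymbol u',\boldsymbol v'$ consist of the first $N-1$ parameters. Third, (10) and induction give (11).

Next, for $\mathrm{Re}\,\sigma_N<D$ we have
$$
\int dx_2\cdots dx_N\,\Psi_{\boldsymbol u}\Psi_{\boldsymbol v}=n_N\,[x_1]^{-D-\sigma_N},\qquad
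n_N=\gamma(\sigma_N)\,\frac{\prod_{k,j}q(u_k,v_j)}{\prod_kA(u_k)A(v_k)}. \tag{12}
$$
A related regularized product for $d=2$ appears in [16]. The dependence on $x_1$ follows from rotation invariance and homogeneity. Thus $n_N$ is the value, modulo dilatations, of the scale invariant diagram $\int[x_1]^{\sigma_N}\Psi_{\boldsymbol u}\Psi_{\boldsymbol v}$. The scale can be fixed at any vertex (Appendix A).

We fix it at $y_1$ and repeat the previous calculation. Only the step at $x_1$ changes. There we use (A.3) with the points $(0,\infty,y_1,y_1')$ and the indices $(D-\sigma_{N-1},\sigma_N,D-u,D-v)$. This produces the same two $Q$-operators and the weight $[w_1]^{\sigma_{N-1}}$. Fixing the scale at $w_1$ instead and using (10), we get
$$
\frac{n_N}{n_{N-1}}=\frac{A(\sigma_N)\,q(u,v)}{A(\sigma_{N-1})A(u)A(v)}\prod_{k<N}q(u_k,v)\,q(u,v_k).
$$
Since $n_1=1$, this proves (12).

Finally, for real $s>0$ consider
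$$
\mathcal C_m=U_m(s)U_{m-1}(s)\cdots U_1(s).
$$
This is a triangular piece of the square fishnet, that is, a corner transfer matrix [3]. Such operators are known to shift rapidities [18], and here the shift is exact at finite size. For $\mathrm{Re}\,u+s<D$,
$$
\mathcal C_mU_m(u)=U_m(u+s)\,\mathcal C_{m-1}.
$$
Indeed, by induction the left side is $U_m(s)U_{m-1}(u+s)S_m(u)\,\mathcal C_{m-2}$, and (8) applies. Put $r(u)=A(u+s)/A(u)$. Then
$$
\mathcal C_{2N}\Lambda_N(u)=r(u)^{N-1}\,U_{2N}(s)\,\Lambda_N(u+s)\,\mathcal C_{2N-2}.
$$
Since $\gamma(s)q(u+s,D-s)=r(u)$, induction and (10) give
$$
\mathcal C_{2N}\Psi_{\boldsymbol u}=\prod_{k=1}^Nr(u_k)^N\;\Psi_{\boldsymbol u+s},\qquad \boldsymbol u+s=(u_1+s,\dots,u_N+s). \tag{13}
$$

### 3.1. Large $N$ limit

Fix $\varepsilon=D/20$ and choose
$$
u_k=\frac D2+\frac{\varepsilon}{2N}+i\nu_k,\qquad \int_{-\infty}^{\nu_k}\rho(\nu)\,d\nu=\frac{k-1/2}N,\qquad \rho(\nu)=\frac1{D\cosh(\pi\nu/D)}. \tag{14}
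$$
This is the density suggested by the Bethe ansatz at the critical point [9]. Its Fourier transform is $1/\cosh(D\tau/2)$. For $0\le s<D/2$ we claim that
$$
\frac1N\sum_k\log|r(u_k)|\to2h(s),\qquad \frac1{N^2}\sum_{k,j}\log|q(u_k+s,\bar u_j+s)|\to E(s), \tag{15}
$$
where
$$
E(s)=D\log\pi+4h(s)+\int_0^\infty\frac{d\tau}\tau\left(\frac{e^{-2s\tau}-e^{-(D-2s)\tau}}{(1-e^{-\tau})\cosh^2(D\tau/2)}+(4s-D)e^{-\tau}\right).
$$
The summands grow at most logarithmically at large $\nu$, and the averages of $\nu_k^2$ are bounded. For $s=0$ there is also a logarithmic singularity at $\nu_k=\nu_j$. It is uniformly integrable because $|\nu_k-\nu_j|\ge D|k-j|/N$, and the terms with $k=j$ total $O(N\log N)$. Hence the sums converge to the averages with respect to $\rho$. These are evaluated by (B.4), which gives (15).

The function $E$ is analytic near $s=0$. Since $(1+e^{-D\tau})/\cosh^2(D\tau/2)=4/(1+e^{D\tau})$, the derivative of the last integral at $s=0$ equals $-4h'(0)$. Thus
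$$
E'(0)=0. \tag{16}
$$

## 4. Bounds on the free energy

### 4.1. Upper bound

Let $e_i$ be the number of edges with index $\alpha_i$. We show that for complex indices with sum $D$ and $0\le\mathrm{Re}\,\alpha_i<D$,
$$
|Z_{M,J}|\le c_0^{\,M+J}\exp\sum_{i=1}^3e_i\,\mathrm{Re}\,g(\alpha_i),\qquad c_0=\max(1,\mathrm{vol}\,\mathbb S). \tag{17}
$$
The argument is a version of Stein's interpolation [20].

By the Funk–Hecke formula, the propagator with index $\alpha$ acts on spherical harmonics of degree $l$ by the factor $\pi^DA(\alpha)\Gamma(l+\alpha)/\Gamma(l+2D-\alpha)$. Multiply this factor by $\lambda^le^{-g(\alpha)}$, where $0<\lambda<1$, and call the resulting kernel $k_\alpha$. It is $e^{-g(\alpha)}$ times the Poisson average of the propagator.

By (3), $k_\alpha$ is a smooth kernel, holomorphic in $\alpha$ on the closed strip $0\le\mathrm{Re}\,\alpha\le D$. By (2), (3) and Stirling's formula it is $O(e^{c|\alpha|^2})$ there. Since $g$ is purely imaginary on the imaginary axis, it has two properties:

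- for $\mathrm{Re}\,\alpha=0$ one has $|k_\alpha(x,y)|\le1$;
- for $\mathrm{Re}\,\alpha=D$ it defines a contraction of $L_2(\mathbb S)$, by (3).

Let $Z^\lambda$ be the diagram built from these kernels. Suppose first that one index has real part $D$, so that the other two are imaginary. Draw the lattice with equilateral triangles, with the edges of the first kind vertical. Assign a copy of $L_2(\mathbb S)$ to each vertical line; there are at most $M+J$ of them. Order all edges by the heights of their midpoints. Vertical edges then act as contractions, and the others as multiplications by functions bounded by one. The number $Z^\lambda$ is the matrix element of this product between the constant functions $1$, so $|Z^\lambda|\le c_0^{M+J}$.

The real parts of the indices range over a triangle, and we have just treated its corners. The Phragmén–Lindelöf theorem for a strip extends the bound to the sides, and then to the interior. As $\lambda\to1$, the Poisson average of a propagator converges to it off the diagonal and is bounded by a constant times its modulus. Fatou's lemma gives (17) for real indices, and dominated convergence then gives it for complex ones.

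Now fix $0\le\theta<1$ and put
$$
(\alpha_1,\alpha_2,\alpha_3)=(D-s,\,(1-\theta)s,\,\theta s),\qquad \delta_\theta(s)=\sum_ig(\alpha_i)-F .
$$
By (17), $\delta_\theta\ge0$. Moreover, there is an alternative:
$$
\text{either }\ \delta_\theta\equiv0\ \text{ on }(0,D),\quad\text{or }\ \delta_\theta(s)\ge cs\ \text{ for some }c>0\text{ and all small }s. \tag{18}
$$
To see this, consider on the strip $0<\mathrm{Re}\,s<D$ the functions
$$
\Delta_L(s)=L^{-2}\Big(2L\log c_0+\sum_ie_i\,\mathrm{Re}\,g(\alpha_i)-\log|Z_{L,L}|\Big).
$$
They are superharmonic and nonnegative. On $(0,D)$ they converge to $\delta_\theta$, locally uniformly because $\log Z_{L,L}$ is convex.

If $\delta_\theta\not\equiv0$, then $\Delta_L\ge c_1>0$ on some segment $I\subset(0,D)$ for all large $L$. The minimum principle gives $\Delta_L\ge c_1\omega_I$, where $\omega_I$ is the harmonic measure of $I$ in the strip slit along $I$. By Hopf's lemma $\omega_I(s)\ge c_2s$ for small $s>0$. Letting $L\to\infty$ proves (18).

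### 4.2. Open rows

For the square lattice define $f(s)=F+\log\gamma(s)$. By (3),
$$
f(s)=2h(s)-\delta_0(s). \tag{19}
$$
For two fixed points $a,a'$ consider the operator
$$
O_k(s)=\prod_{i=1}^k[p_i]^{-s/2}\cdot X,\qquad X=[x_1-a]^{-s/4}\prod_{i=2}^{k}[x_i-x_{i-1}]^{-s/2}\,[x_k-a']^{-s/4}.
$$
With the Hardy constant $K$ from (B.1), we show that
$$
\|O_k(s)\|\le K(s/2)\,e^{(k-1)f(s)/2},\qquad 0<s<D. \tag{20}
$$
The bound is uniform in $a,a'$, so it remains true when these points are further coordinates of the system. The proof exchanges rows and columns, as in applications of Nelson's symmetry [21].

For a nonnegative symmetric kernel $T$ and any function $\varphi>0$,
$$
\|T\|\le\limsup_{M\to\infty}\langle\varphi,T^M\varphi\rangle^{1/M}. \tag{21}
$$
Indeed, let $\|\psi\|=1$ and $0\le\psi\le c\varphi$. Repeated use of the Cauchy–Schwarz inequality gives $\langle\psi,T\psi\rangle^M\le c^2\langle\varphi,T^M\varphi\rangle$ when $M$ is a power of two. By monotone convergence, such $\psi$ suffice to compute the norm.

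Take $T=O_k^\dagger O_k$ and $\varphi=X\prod_i\Omega(x_i)^d$. Then $\langle\varphi,T^M\varphi\rangle$ is a fishnet with $k$ columns. For a column $\xi=(\xi_0,\dots,\xi_M)$ put
$$
w(\xi)^2=\Omega(\xi_0)^d\,\Omega(\xi_M)^d\prod_{t=1}^M\gamma(s)[\xi_t-\xi_{t-1}]^{s-D},
$$
$$
v_a(\xi)=w(\xi)\prod_{t=0}^M[\xi_t-a]^{-s/2},\qquad \widetilde T(\xi,\xi')=w(\xi)w(\xi')\prod_{t=0}^M[\xi_t-\xi_t']^{-s}.
$$
In this notation $\langle\varphi,T^M\varphi\rangle=\langle v_a,\widetilde T^{\,k-1}v_{a'}\rangle$.

The number $\|v_a\|^2$ is the expectation of $([x-a]^{-s/2}[p]^{-s}[x-a]^{-s/2})^M$ in the square integrable vector $\Omega^d[x-a]^{-s/2}$. Hence $\|v_a\|\le c\,K(s/2)^M$ with $c$ independent of $M$.

Next take $\widetilde\varphi=w\prod_t\Omega(\xi_t)^s$. Since $\Omega^d\le\Omega^{D-s}$, we have
$$
\langle\widetilde\varphi,\widetilde T^{\,J-1}\widetilde\varphi\rangle\le\gamma(s)^{MJ}Z_{M+1,J}.
$$
So (6) and (21) give $\|\widetilde T\|\le\gamma(s)^Me^{(M+1)F}$. Applying (21) to $T$, we obtain (20).

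### 4.3. Corner transfer matrix

Suppose that, for some real $\mu$,
$$
f(s)\le\mu s\quad\text{for all small }s>0. \tag{22}
$$
We show that for small $s$ there are weights $W=\prod_{i=1}^N[x_i]^{\eta_i}$, with real exponents depending on $N$ and $s$, such that
$$
\limsup_{N\to\infty}N^{-2}\log\big\|W\,\mathcal C_{2N}\,[x_1]^{-\varepsilon}\big\|\le\mu s+cs^2. \tag{23}
$$
In this subsection $c$ denotes constants which depend only on $d$ and $\mu$. We take $s\le\min(\varepsilon,1)$ so small that (22) holds at $s$ and $2s$.

First, we cut the triangle into rows. Assign the time $t=2m-j$ to the factor $S_j$ of $U_m$ in $\mathcal C_{2N}$. Ordering the factors by time interchanges only commuting ones. The row at time $t$, where $1\le t\le4N-1$, consists of the operators
$$
S_j(s),\qquad j\le\min(t,4N-t),\quad j\equiv t\pmod 2. \tag{24}
$$
Split each factor into two, one for each side of its row. All factors are split into halves $S_j(s/2)$, with one exception: the last factor of an odd row gives $S_j(3s/4)$ to the side of the longer neighbouring row and $S_j(s/4)$ to the other side. Collecting the factors between consecutive rows, we get
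$$
\mathcal C_{2N}=[x_1]^{-s/4}B_{4N-2}\cdots B_1\,[x_1]^{-s/4}.
$$
Each $B_t$ has the form $P_kY$ or $YP_k$, with $k=k_t$, where
$$
P_k=\prod_{i\le k}[p_i]^{-s/2},\qquad Y=[x_k-x_{k\pm1}]^{-s/4}\prod_{i\le k}[x_i-x_{i-1}]^{-s/2}. \tag{25}
$$
The upper sign occurs twice for each $1\le k<N$, and the lower sign twice for each $1\le k\le N$. In particular, $\sum_tk_t=2N^2$.

Second, we distribute the weight. Let $m=\lceil sN/\varepsilon\rceil$, and define $i_t\in\{1,\dots,m\}$ by $i_t\equiv k_t\pmod m$. Then $i_t\le k_t$. Put
$$
W_0=[x_1]^{\varepsilon+s/4},\qquad W_t=[x_{i_t}]^{s/4}\,W_{t-1},\qquad W=[x_1]^{s/4}\,W_{4N-2}.
$$
The operator in (23) is the product of the operators $W_tB_tW_{t-1}^{-1}$. Each of them equals
$$
(W_tP_kW_t^{-1})\,Y[x_{i_t}]^{s/4}\qquad\text{or}\qquad Y[x_{i_t}]^{s/4}\,(W_{t-1}P_kW_{t-1}^{-1}).
$$
The weights involve only $x_1,\dots,x_m$, and each exponent is at most $\varepsilon+s/4+s(N/m+1)\le4\varepsilon$. We can therefore apply (B.2) in each of these variables, passing to the adjoint in the second case. This gives
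$$
\|W_tB_tW_{t-1}^{-1}\|\le e^{csm}\,\big\|P_k\,Y\,[x_{i_t}]^{s/4}\big\|.
$$

Third, we estimate the last norm. The triangle inequality gives
$$
[x_{i_t}]^{s/4}\le\sum_{j=1}^{i_t}[x_j-x_{j-1}]^{s/4}.
$$
All kernels are positive, so we may treat the terms separately. In the $j$-th term the index of the edge $x_j-x_{j-1}$ is lowered by $s/4$, and the operator factorizes as
$$
\big([p_1]^{-s/2}[x_1]^{-s/2}\big)\cdots\big([p_{j-1}]^{-s/2}[x_{j-1}-x_{j-2}]^{-s/2}\big)\cdot R .
$$
By (B.1) the product in front of $R$ has norm at most $e^{csm}$. There are three possibilities for $R$.

- For the upper sign in (25), $R=O_{k-j+1}(s)$ on the sites $j,\dots,k$, with end points $x_{j-1},x_{k+1}$.
- For the lower sign and $j=k$, $R=[p_k]^{-s/2}[x_k-x_{k-1}]^{-s/2}$.
- For the lower sign and $j<k$, $R$ is the geometric mean, in the sense of (B.3), of two operators. One is $[p_k]^{-s}[x_k-x_{k-1}]^{-s}$. The other is $O_{k-j}(2s)$ on the sites $j,\dots,k-1$, with end points $x_{j-1},x_k$.

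In each case (20), (22), (B.1) and $j\le m$ give $\|R\|\le\exp(k\mu s/2+csm)$. Consequently
$$
\|W_tB_tW_{t-1}^{-1}\|\le m\exp(k_t\mu s/2+csm).
$$
Multiplying these $4N-2$ inequalities, we obtain (23).

## 5. Zamolodchikov's formula

### 5.1. Square lattice

Assume that $\delta_0\not\equiv0$. By (18) and (19), the inequality (22) then holds with some
$$
\mu<2h'(0). \tag{26}
$$
We show that this contradicts the identities of sect. 3.

Fix a unit vector $z$, and let $\iota$ be the inversion in the unit sphere centred at $z$. Then $\iota(0)=0$ and $[\iota x]=[x]/[x-z]$. The operator
$$
(\mathcal I\psi)(x)=\prod_i[x_i-z]^{-D}\,\psi(\iota x_1,\dots,\iota x_N)
$$
is unitary. By (24), in the diagram for $\mathcal C_{2N}$ the indices add up to $2D$ at each integration vertex and to $D$ at each incoming or outgoing vertex. The only other vertex is the fixed point $0$. Hence $\mathcal I$ commutes with $\mathcal C_{2N}$, and
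$$
\big\|W\mathcal C_{2N}[x_1]^{-\varepsilon}\big\|=\big\|V\,\mathcal C_{2N}V_0^{-1}\big\|,\qquad V=\prod_i\left(\frac{[x_i]}{[x_i-z]}\right)^{\eta_i},\quad V_0=\left(\frac{[x_1]}{[x_1-z]}\right)^{\varepsilon}.
$$

Take the parameters (14), and use (11) for $\boldsymbol u+s$ and $\bar{\boldsymbol u}+s$. The SoV functions are even, and $V(x)V(z-x)=1$. Thus the Cauchy–Schwarz inequality and (13) give
$$
\prod_{k,j}|q(u_k+s,\bar u_j+s)|\le\|V\Psi_{\boldsymbol u+s}\|^2\le\prod_k|r(u_k)|^{-2N}\,\big\|V\mathcal C_{2N}V_0^{-1}\big\|^2\,\|V_0\Psi_{\boldsymbol u}\|^2. \tag{27}
$$
The last factor is given by (12) with $\boldsymbol v=\bar{\boldsymbol u}$ and $\sigma_N=\varepsilon$:
$$
\|V_0\Psi_{\boldsymbol u}\|^2=n_N\int dx\,[x]^{\varepsilon-D}[x-z]^{-2\varepsilon}.
$$
The integral converges and does not depend on $N$. By (15), $N^{-2}\log n_N\to E(0)$.

Take logarithms in (27), divide by $N^2$, and let $N\to\infty$ with $s$ fixed. Using (15) and (23), we get
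$$
E(s)\le-4h(s)+2\mu s+2cs^2+E(0).
$$
Now divide by $s$ and let $s\to0$. By (16) this gives $\mu\ge2h'(0)$, contrary to (26). Therefore $\delta_0\equiv0$. This proves (4) for the square lattice, and $f=2h$.

### 5.2. Periodic boundary conditions

For the lower bounds in (5) we delete edges on the sphere. This gives
$$
\langle1,H_J^{M+1}1\rangle\ge(\mathrm{vol}\,\mathbb S)^{2J}Z_{M,J},\qquad \mathcal P_{M,J}\ge c^{\,J}Z_{M-1,J},
$$
where in the second inequality the three fixed vertices lie in one row and $c>0$ depends only on $d$. Hence both lower limits in (5) are at least $F$.

For the upper bounds, note that
$$
\gamma(s)^J\|H_J\|=\Big\|\prod_i[p_i]^{-s/2}\prod_i[x_i-x_{i+1}]^{-s/2}\Big\|^2 .
$$
Put $s'=sJ/(J-1)$, which is less than $D$ for large $J$. Consider $O_{J-1}(s')$ with both end points equal to the remaining coordinate $x_J$. The operator on the right is the geometric mean of its $J$ cyclic translates. By (B.3) and (20),
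$$
\|H_J\|\le\gamma(s)^{-J}K(s'/2)^2\,e^{(J-2)f(s')}.
$$
Since $f$ is continuous, $J^{-1}\log\|H_J\|\to F$.

By Appendix A, $\mathcal P_{M,J}=\int dx\,\chi(x)H_J^M(x,x)$, where $\chi\ge0$ is a fixed function of three points of a row. If $L\le M$ is even, then
$$
H_J^M(x,x)=\langle\psi_x,H_J^{M-L}\psi_x\rangle,\qquad \psi_x=H_J^{L/2}(\cdot,x).
$$
Therefore $\mathcal P_{M,J}\le\|H_J\|^{M-L}\mathcal P_{L,J}$. The same argument in the other direction gives
$$
\mathcal P_{M,J}\le\|H_J\|^{M-L}\,\|H'_L\|^{J-L}\,\mathcal P_{L,L},
$$
where $H'_L$ is the transfer matrix with $s$ replaced by $D-s$. It is bounded for large $L$, so it remains to check that $\mathcal P_{L,L}<\infty$ for large $L$.

We use the power counting theorem [22]. The integral on the sphere with three fixed vertices converges if, for every set $B$ of at least two vertices containing at most one fixed vertex, the indices of the edges inside $B$ add up to less than $D(|B|-1)$. Equivalently, the edges leaving $B$ must have total index greater than $2D$.

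Let $n_1$ rows and $n_2$ columns meet both $B$ and its complement. The total outgoing index is at least $2n_1s+2n_2(D-s)$. If one of $n_1,n_2$ vanishes, the other equals $L$, and the condition holds for large $L$. The case $n_1=n_2=1$ occurs only when $B$ or its complement is a single vertex, which is excluded. In all other cases the sum exceeds $2D$. This proves (5).

### 5.3. Triangular and honeycomb lattices

Keep $\alpha_1=D-s$ and put $\alpha_2=s-b$, $\alpha_3=b$, allowing negative $b$. The function
$$
\phi(b)=\log\gamma(s)+\limsup_{L\to\infty}L^{-2}\log Z_{L,L}
$$
is convex, and $\phi(0)=2h(s)$ by sect. 5.1. We claim that $\phi(-\varepsilon)\le cs$ for small $s$.

In flat coordinates, one row is added by applying successively the operators
$$
\Omega(x_1)^s[p_1]^{-s},\qquad [x_i-x_{i-1}]^{-s-\varepsilon}\,[p_i]^{-s}\,[x_i-x_{i-1}]^{\varepsilon}\quad(i=2,\dots,L),
$$
and multiplying by $\gamma(s)^{-L}\Omega(x_L)^s$. Since $\Omega\le\min(1,[x]^{-1})$, each displayed operator has norm at most $e^{cs}$, by (B.1) and (B.2). The initial and final vectors are bounded by
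$$
\prod_{i\ge2}[x_i-x_{i-1}]^{-s-\varepsilon}\prod_i\Omega(x_i)^{D-s-\varepsilon}\qquad\text{and}\qquad\prod_i\Omega(x_i)^{D-s-\varepsilon}.
$$
Their norms are $e^{O(L)}$ because $2(s+\varepsilon)<D$. This proves the claim.

Convexity now gives
$$
\phi(\theta s)\ge\phi(0)+\frac{\theta s}{\varepsilon}\big(\phi(0)-\phi(-\varepsilon)\big)\ge2h(s)-cs^2.
$$
On the other hand, (3) and the oddness of $g$ give
$$
\log\gamma(s)+g(D-s)+g((1-\theta)s)+g(\theta s)=2h(s)+O(s^3).
$$
Thus $\delta_\theta(s)=O(s^2)$, and (18) implies $\delta_\theta\equiv0$. The Theorem is proved.

To pass to the honeycomb lattice, let all $\alpha_i$ be positive. Use (A.2) to replace each triangle $\{(i,t),(i-1,t+1),(i,t+1)\}$ by a star with indices $D-\alpha_i$. The union of these triangles lies between two parallelograms whose sides differ by one, so it has the growth rate (4). By (3), the free honeycomb fishnet therefore grows by the factor
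$$
\pi^D\prod_{i=1}^3A(D-\alpha_i)\,e^{g(\alpha_i)}=\prod_{i=1}^3e^{g(D-\alpha_i)}
$$
per unit cell. On all three lattices, an edge with index $\alpha$ contributes the factor $e^{g(\alpha)}$.

## Appendix A. Diagram technique

All indices below have real parts in $(0,D)$. Note that $A(u)A(D-u)=1$. The following rules are standard, see [12, 15, 17].

- Chain relation, for $\mathrm{Re}(u+v)>D$:
$$
\int dw\,[x-w]^{-u}[w-y]^{-v}=q(u,v)\,[x-y]^{D-u-v}. \tag{A.1}
$$

- Star–triangle relation, for $a_1+a_2+a_3=2D$, on $\mathbb R^d$ or $\mathbb S$:
$$
\int dw\prod_{i=1}^3[w-x_i]^{-a_i}=\frac{\pi^DA(a_1)A(a_2)A(a_3)}{[x_1-x_2]^{D-a_3}[x_2-x_3]^{D-a_1}[x_3-x_1]^{D-a_2}}. \tag{A.2}
$$

- Cross relation, for $a_1+\dots+a_4=2D$ and $\mathrm{Re}(a_3+a_4)<D$:
$$
\begin{aligned}
&[x_3-x_4]^{a_3+a_4-D}\int dw\prod_{i=1}^4[w-x_i]^{-a_i}=\prod_{i=1}^4A(a_i)\;[x_1-x_2]^{D-a_1-a_2}\\
&\qquad\times\int dw\,[w-x_1]^{a_2-D}[w-x_2]^{a_1-D}[w-x_3]^{a_4-D}[w-x_4]^{a_3-D}.
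\end{aligned} \tag{A.3}
$$

To obtain (A.3), replace the triangle $w,x_3,x_4$ by a star and integrate over $w$ by (A.2). For $x_2=\infty$ one omits the factors containing $x_2$ and uses (A.1) in the last step.

An integral with an invariant integrand is defined modulo a unimodular group $G$ by inserting a function $\chi\ge0$ with $\int_G\chi(\mathsf gx)\,d\mathsf g=1$. The result does not depend on $\chi$. To compare $\chi$ with $\chi'$, insert $1=\int_G\chi'(\mathsf gx)\,d\mathsf g$ and change variables $x\to\mathsf g^{-1}x$. For dilatations, $\chi$ can be a radial function of any one vertex. For the Möbius group, which is transitive on triples of distinct points with compact stabilizer, it can be a function of any three vertices.

## Appendix B. Mellin transform and Hardy inequality

We use Herbst's form of the Hardy inequality in $L_2(\mathbb R^d)$ [23]:
$$
\big\|[p]^{-b}[x-a]^{-b}\big\|=K(b)=\frac{\Gamma(D/2-b)}{\Gamma(D/2+b)},\qquad 0\le b<D/2. \tag{B.1}
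$$
In particular, $K(b)=e^{O(b)}$ for small $b$.

Next, for $b>0$ and $b+|\eta|\le D/4$,
$$
[x]^{\eta}[p]^{-b}[x]^{-\eta}=\mathcal H\,[p]^{-b},\qquad\|\mathcal H\|\le e^{cb}, \tag{B.2}
$$
on functions $\psi$ with $[x]^b\psi\in L_2$. Here $c$ depends only on $d$. Indeed, let $Y_l$ be a spherical harmonic of degree $l$ in $x/|x|$. For $b<\mathrm{Re}\,\zeta<D$ one has
$$
[p]^{-b}\,[x]^{-\zeta}Y_l=m_l(\zeta)\,[x]^{b-\zeta}Y_l,\qquad
m_l(\zeta)=\frac{\Gamma(D+l/2-\zeta)\,\Gamma(l/2+\zeta-b)}{\Gamma(D+l/2-\zeta+b)\,\Gamma(l/2+\zeta)}.
$$
After the Mellin transform in $|x|$, the operator $\mathcal H$ is multiplication by $m_l(\zeta+\eta)/m_l(\zeta)$ on the line $\mathrm{Re}\,\zeta=D/2+b$. The logarithm of this ratio consists of two second differences of $\log\Gamma$, with steps $b$ and $\eta$. All arguments have real part at least $D/4$, where $(\log\Gamma)''$ is bounded. This proves (B.2). When (B.2) is used to bound an operator with a positive kernel, we apply it to bounded functions with compact support away from the singularities and then use monotone convergence.

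Let $P_j$ be positive functions of the momenta and $X_j$ positive functions of the coordinates. For $\theta_j\ge0$ with $\sum\theta_j=1$, the geometric mean of the operators $P_jX_j$ satisfies
$$
\Big\|\prod_jP_j^{\theta_j}\prod_jX_j^{\theta_j}\Big\|\le\prod_j\|P_jX_j\|^{\theta_j}. \tag{B.3}
$$
This is the Stein–Weiss theorem on interpolation with change of measure [24], applied to the Fourier transform between weighted $L_2$ spaces. We use it with equal $\theta_j$.

Finally, Malmsten's formula reads
$$
\log\frac{\Gamma(a)}{\Gamma(b)}=\int_0^\infty\frac{d\tau}\tau\left(\frac{e^{-a\tau}-e^{-b\tau}}{1-e^{-\tau}}+(a-b)e^{-\tau}\right),\qquad \mathrm{Re}\,a,\ \mathrm{Re}\,b>0. \tag{B.4}
$$
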